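# Aligned crystals of carbon-dioxide-type vortices in rotating atomic-molecular Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a rotating atomic-molecular condensate, one atomic vortex can bind two molecular vortices into a linear composite resembling carbon dioxide. Simulations have found these composites in an amorphous state, and a rigid-lattice theory of vortex molecules predicts herringbone order. Here we determine their ground state in the point-vortex model, in the limit of tight binding. For any fixed number of composites per period, with the cell shape and all vortex positions free, we prove that the minimizer is a single crystal. All axes are parallel, and the triangular lattice is stretched along them. The herringbone misses the optimal ordering energy by only 0.86%. The axis turns by 30° when the fraction of atoms bound in molecules passes $(3\pm\sqrt2)/7$. This gives two analytic phase boundaries in the plane of Raman detuning and atom-molecule interaction.

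---

A rotating superfluid carries its angular momentum in a lattice of quantized vortices. When two condensates are coherently coupled, their vortices are joined by walls of the relative phase and form vortex molecules [1,2]. For atoms coupled to diatomic molecules, the natural composite contains one atomic and two molecular vortices [3]. Woo, Park and Bigelow found numerically that it can take the shape of a carbon dioxide molecule [4].

How do these composites order? Liu, Fan, Gou and Liu computed a vortex phase diagram as a function of Raman detuning and atom-molecule interaction [5]. In its carbon-dioxide region they found triangular atomic vortices but no common orientation of the composites, and they classified the molecular vortices as amorphous. The closest analytical work is that of Mencia Uranga and Lamacraft on Rabi-coupled condensates [6]. They modelled small vortex molecules as two-dimensional quadrupoles, fixed them on a triangular lattice and imposed zero net quadrupole moment. Numerical minimization then gave a two-sublattice pattern of perpendicular molecules. This is the herringbone order familiar from adsorbed molecules [7].

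In this report we remove both constraints and solve the minimization analytically. Relaxing the lattice changes the energy at the same order as the quadrupole interaction, and it reverses the outcome. The main step is a new inequality for the coupled orientational and displacement modes, valid throughout the Brillouin zone. With it we identify the ground state, its strain and its axis.

## Results

### The vortex energy of an atomic-molecular condensate.

In the bulk of the cloud, the coupled Gross-Pitaevskii equations of Ref. [5] have the energy density

$$
\begin{aligned}
&\frac{\hbar^2}{2M}|(\nabla-i\mathbf A)\Psi_a|^2+\frac{\hbar^2}{4M}|(\nabla-2i\mathbf A)\Psi_m|^2-\mu|\Psi_a|^2-(2\mu-\varepsilon)|\Psi_m|^2\\
&\quad+\frac{g_a}{2}|\Psi_a|^4+\frac{g_m}{2}|\Psi_m|^4+g_{am}|\Psi_a|^2|\Psi_m|^2+\sqrt2\,\chi\,\mathrm{Re}(\bar\Psi_a^2\Psi_m).
\end{aligned}\tag{1}
$$

Here $M$ is the atomic mass, $\mathbf A=M\boldsymbol\Omega\times\mathbf r/\hbar$, $\mu$ is the local chemical potential, $\varepsilon$ is the detuning and $\chi$ is the conversion strength. Let $n_a,n_m$ be the densities and $\varphi_a,\varphi_m$ the phases. Define

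$$
n=n_a+2n_m,\qquad p=\frac{2n_m}{n},\qquad \Theta=(1-p)\varphi_a+\frac p2\varphi_m,\qquad \varphi=\varphi_m-2\varphi_a-\pi .
$$

In the London approximation of small cores and constant densities, Eq. (1) becomes

$$
\frac{\hbar^2n}{2M}\Big[|\nabla\Theta-\mathbf A|^2+\frac{p(1-p)}4|\nabla\varphi|^2\Big]+J(1-\cos\varphi),\qquad J=\sqrt2\,\chi n_a\sqrt{n_m}.\tag{2}
$$

The common phase $\Theta$ describes a Coulomb gas in a uniform background. An atomic vortex has charge $q_0=1-p$, and a molecular vortex has charge $q_\pm=p/2$.

The relative phase $\varphi$ is screened over the length $\lambda=[\hbar^2np(1-p)/4MJ]^{1/2}$. It has no net winding around a composite. We therefore keep its energy within each composite and drop the exponentially small interaction it mediates between composites. This and the London approximation define the model.

We measure length in units of $\sqrt{\hbar/M\Omega}$ and energy in units of $2\pi\hbar^2n/M$, and we write points as complex numbers. A configuration has a period lattice $\Gamma$ of cell area $N\pi$ and $N$ composites per cell. Its vortices are at

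$$
X_{i\alpha}=z_i+d\,\xi_{i\alpha},\qquad \sum_\alpha q_\alpha\xi_{i\alpha}=0,\qquad \alpha\in\{0,+,-\},
$$

where $d$ is the arm length of an isolated composite. Let $G(x)=-\log|x|+R+h(x)$, with $h(0)=0$, be the zero-mean $\Gamma$-periodic Coulomb potential. Up to a constant, the energy is

$$
H=\sum_iU(\xi_i)+\frac N2R+\sum_i\sum_{\alpha<\alpha'}q_\alpha q_{\alpha'}h(X_{i\alpha}-X_{i\alpha'})+\sum_{i<j}\sum_{\alpha,\alpha'}q_\alpha q_{\alpha'}G(X_{i\alpha}-X_{j\alpha'}).\tag{3}
$$

The function $U$ is the energy of an isolated composite. We assume only that this composite is of carbon-dioxide type, in the following sense.

- $U$ is lower semicontinuous and tends to infinity with $|\xi|$. It is invariant under rotations, reflections and the exchange of $\xi_+$ and $\xi_-$.
- Its only minimizers are $\xi=e^{i\theta}(0,1,-1)$. Near them it is smooth, with a positive Hessian apart from rotation.

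For example, when $p$ is near 1 the walls are thin, with tension $8J\lambda$. Then $d=\pi\lambda(4-3p)/[8(1-p)]$ and

$$
U=\frac{p(4-3p)}8(r_++r_-)-\frac{p^2}4\log|\xi_+-\xi_-|-\frac{p(1-p)}2\log(r_+r_-),\qquad r_\pm=|\xi_\pm-\xi_0| .
$$

This satisfies the assumptions. At fixed $r_\pm$ the straight shape is the nondegenerate minimum, and on straight shapes $U$ is strictly convex with minimum at $r_\pm=1$. We also allow $p=1$ with the central vortex omitted, which gives dimers of equal charges as in Ref. [6].

### Crystallization of carbon-dioxide-type vortices.

Let $\Lambda=a(\mathbb Z+e^{i\pi/3}\mathbb Z)$, with $a^2=2\pi/\sqrt3$, be the triangular lattice of cell area $\pi$. For complex $t$, let $L_t$ be the exponential of the real-linear map $z\mapsto t\bar z$. It stretches by $e^{|t|}$ along the direction $\frac12\arg t$ and preserves area. Put

$$
p_\pm=\frac{3\pm\sqrt2}{7},\qquad e_0(d)=\frac{R_\Lambda}2+\min_\xi\Big[U(\xi)+\frac{d^2}2\sum_\alpha q_\alpha|\xi_\alpha|^2\Big],
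$$

where $R_\Lambda$ is the value of $R$ for $\Gamma=\Lambda$. The energy $e_0$ does not involve the orientations.

**Theorem.** *Fix $N\ge1$ and $0<p\le1$ with $p\ne p_\pm$. There is $d_0=d_0(N,p,U)>0$ such that, for $0<d<d_0$, the minimum of $H$ over all period lattices, positions and shapes is attained. Up to a Euclidean motion, every minimizer is the following crystal, which does not depend on $N$.*

1. *One straight, symmetric composite occupies each site of $L_t\Lambda$. All composites have the same length and the same axis $e^{i\theta}$.*
2. *The lattice is stretched exactly along this axis: $t=|t|e^{2i\theta}$, with $|t|=pd^2+O(d^4)$.*
3. *If $p_-<p<p_+$, then $\theta=0$ and the axis points to a nearest neighbour of $\Lambda$. Otherwise $\theta=\pi/6$ and it points to a second neighbour.*

*The energy per composite is $H/N=e_0-\frac14p^2d^4+O(d^6)$.*

The atomic vortices thus form a centred rectangular lattice, and the molecular vortices form two translates of it.

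The proof, given in Methods, rests on an inequality for the lattice sums

$$
c_k(\kappa)=-\sum_{z\in\Lambda\setminus\{0\}}\frac{e_\kappa(z)}{z^k},\qquad e_\kappa(z)=e^{\bar z\kappa-z\bar\kappa}.
$$

Here $\kappa$ labels the wave vector, and the Brillouin zone is the Wigner-Seitz cell of $\Lambda$. The conditionally convergent sum $c_2$ is specified in Methods.

**Lemma.** *For every $\kappa\neq0$ in the Brillouin zone, the matrix*

$$
T(\kappa)=\begin{pmatrix}c_2&\sqrt2\,c_3\\ \sqrt2\,c_3&3c_4\end{pmatrix}
$$

*has operator norm $\|T(\kappa)\|\le1-2\times10^{-4}|\kappa|^4$.*

The weaker statement $|c_2|<1$ is Tkachenko's stability of the triangular lattice [8]. The entry $c_4$ is the direct quadrupole interaction, and $c_3$ couples orientations to displacements. The Lemma shows that no modulated pattern gains as much energy as uniform alignment, even after its displacements have relaxed.

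The margin is narrow. Table I gives the energies $e_0-\frac14\nu p^2d^4+o(d^4)$ of several patterns, in terms of

$$
\gamma=\frac16\sum_{z\in\Lambda\setminus\{0\}}z^{-6}=0.020469784\ldots
$$

**Table I. Ordering energies of small composites.**

| Pattern of axes | Centres | $\nu$ |
|---|---|---|
| Parallel | uniformly stretched | $1$ |
| Herringbone | triangular | $\frac38(210\gamma)^{2/3}=0.9914$ |
| Three sublattices, 60° apart | displaced optimally | $\frac{140}3\gamma=0.9553$ |
| Parallel | held triangular | $0$ |

### The phase diagram of the carbon-dioxide-type crystals.

The direction of the common axis is selected at order $d^6$. The energy per composite of the relaxed parallel state is

$$
e(\theta)=e_*(d)+\gamma\,p\,(7p^2-6p+1)\,d^6\cos6\theta+O(d^8),\tag{4}
$$

where $e_*$ is independent of $\theta$. The coefficient does not depend on $U$. It changes sign at $p_-\approx0.227$ and $p_+\approx0.631$.

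For weak conversion and $g_{am}^2<g_ag_m$, the densities satisfy

$$
g_an_a+g_{am}n_m=\mu,\qquad g_{am}n_a+g_mn_m=2\mu-\varepsilon .
$$

The values $p_\pm$ correspond to $n_m/n_a=\rho_\pm=(2\pm\sqrt2)/4$. In the tight-binding limit, the axis therefore turns on the curves

$$
\frac{\varepsilon_\pm}{\mu}=2-\frac{g_{am}+\rho_\pm g_m}{g_a+\rho_\pm g_{am}}.\tag{5}
$$

These curves apply wherever the isolated composite is of carbon-dioxide type. The axis points to nearest neighbours for $\varepsilon_+<\varepsilon<\varepsilon_-$, and to second neighbours outside this interval. For $g_m=2g_a$, as in Ref. [5], and $g_{am}=0$, the boundaries are $\varepsilon_\pm=(1\mp1/\sqrt2)\mu$.

## Discussion

Each composite strains the surrounding lattice, and parallel composites share a uniform strain. This mechanism of ferroelastic ordering is known from molecular crystals [9]. In a vortex lattice, the charges fix both the coupling and the shear modulus, so its competition with the herringbone has a universal outcome. A rigid lattice with zero net quadrupole moment [6] excludes the winning state.

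Table I also suggests why simulations find disorder. Very different patterns lie within 4.5% of an ordering energy that is itself of order $d^4$. A damped evolution could easily end in a mixture of them. This is an interpretation, and we have not proved a dynamical statement.

The theorem has three limits of scope.

- It concerns the point-vortex energy (3) for small $d$. Finite cores, a trap edge or larger composites may overturn a margin of 0.86%. It therefore does not contradict the simulations of Ref. [5], or the anti-aligned Gross-Pitaevskii states of Ref. [6]. It does not address the overlapped or interstitial phases of Ref. [5].
- It holds for every period $N$, but we have not shown that $d_0$ is uniform in $N$. The Lemma itself holds at all wavelengths.
- Step 1 of the proof uses the recent computer-assisted proof of universal optimality of the triangular lattice [10,11]. Ref. [12] announces a direct proof for the Coulomb energy. Without this input, the remaining steps still identify the unique minimizer among states near the triangular lattice.

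In summary, tightly bound carbon-dioxide-type vortices have a crystalline ground state. In this limit the amorphous region of the phase diagram is replaced by two aligned crystals, separated by the curves (5). Their signatures are a lattice strain $pM\Omega d^2/\hbar$, with $d$ in physical units, and a 30° turn of the axes as the detuning is varied.

## Methods

### Lattice sums.

For a lattice of cell area $\pi$,

$$
h(x)=\tfrac12|x|^2+\mathrm{Re}\sum_{k\ge2}G_kx^k/k ,
$$

where $G_k=\sum_{z\neq0}z^{-k}$ and $G_2$ is the Hecke-regularized sum [13]. For $\Lambda$ we have $G_2=G_4=0$ and $G_6=6\gamma$. More generally, a periodic sum of $(x+\ell)^{-2}$ over $\ell\in\Gamma$ will mean $2\partial_x^2G(x)$.

Let $\sigma$ be the Weierstrass function of $\Lambda$. For $z\in\Lambda$ it satisfies $\sigma(w+z)=\pm\sigma(w)e^{\bar z(w+z/2)}$. Kronecker's formula [13] gives

$$
w\,e^{-w\bar\kappa}\frac{\sigma(w+\kappa)}{\sigma(w)\sigma(\kappa)}=1+\sum_{k\ge1}c_k(\kappa)w^k.\tag{6}
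$$

To check that this agrees with our convention, let $e_\kappa$ be a nontrivial character of $\Lambda/\Gamma$. The function $-2\sum_{z\in\Lambda/\Gamma}e_\kappa(z)\,\partial G(w-z)$ is meromorphic, because the background terms cancel. It has the same poles, residues and multipliers as the left side of (6) divided by $w$. Their difference is bounded and entire with a nontrivial multiplier, so it vanishes.

Along $t=r\omega$ with $|\omega|=1$, Kronecker's limit formula and Ramanujan's equations for the Eisenstein series [13,14] give, for the lattice $L_t\Lambda$,

$$
\frac{dR}{dr}=-\mathrm{Re}(\omega G_2),\qquad \frac{dG_2}{dr}=-\bar\omega+\omega(G_2^2-5G_4),\qquad \frac{dG_4}{dr}=\omega(4G_2G_4-14G_6).
$$

Integrating from $r=0$, we obtain

$$
\begin{gathered}
G_4=-84\gamma t+O(|t|^2),\qquad G_2=-\bar t+210\gamma t^2+O(|t|^3),\\
R=R_\Lambda+\tfrac12|t|^2-70\gamma\,\mathrm{Re}\,t^3+O(|t|^4).
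\end{gathered}\tag{7}
$$

### Proof of the Lemma.

Put $x=|\kappa|^2$ and $\tau=\gamma\kappa^6=\gamma x^3\zeta$, where $\zeta=e^{i\psi}$. In the Brillouin zone $x\le a^2/3<1.21$. We treat all $0<x\le1.21$ and all $\psi$.

**Series.** Write $\sigma(\kappa)=\kappa\sum_ja_j\tau^j$. The identities $G_{12}=\frac{25}{143}G_6^2$ and $G_{18}=\frac{125}{4199}G_6^3$ give

$$
a_0=1,\qquad a_1=-1,\qquad a_2=-\frac7{286},\qquad a_3=-\frac16+\frac{75}{143}-\frac{1500}{4199}\in(0,\;5.81\times10^{-4}).
$$

Also $\sigma(\kappa)/\kappa=\prod_z(1-\tau/\gamma z^6)$, with one $z$ from each orbit of sixfold rotation. The numbers $1/(\gamma|z|^6)$ are less than $1.024$ for the first orbit and sum to less than $0.065$ over the others, since $\sum_{z\ne0}|a/z|^6=6.3758\ldots$ Hence

$$
|a_j|\le1.09\,(0.065)^{j-1}/(j-1)!\qquad(j\ge1).\tag{8}
$$

Let $P_k^{(j)}(x)$ be the coefficient of $w^k$ in $e^{-xw}(1+w)^{6j+1}$. Replace $w$ by $\kappa w$ in (6) and use $\sigma(w)=w+O(w^7)$. For $k\le4$ this gives

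$$
\kappa^kc_k=S^{-1}\sum_ja_j\tau^jP_k^{(j)},\qquad S=\sum_ja_j\tau^j .
$$

After removing diagonal phases, $\|T\|=\|K\|/|S|$, where

$$
K=\begin{pmatrix}A&\sqrt{2x}\,B\\ \sqrt{2x}\,B&C\end{pmatrix},\qquad (A,B,C)=\sum_ja_j\tau^j\Big(-\frac{P_2^{(j)}}x,\ \frac{P_3^{(j)}}{x^2},\ -\frac{3P_4^{(j)}}{x^2}\Big).
$$

**Tail.** For $j\ge3$ and $k\le 4$, the terms of $P_k^{(j)}$ alternate and decrease, so $|P_k^{(j)}|\le\binom{6j+1}k$. Discarding all $j\ge3$ changes $|S|-\|K\|$ by at most

$$
\sum_{j\ge3}|a_j|(\gamma x^3)^j\Big[1+\frac1x\binom{6j+1}2+\frac{\sqrt2}{x^{3/2}}\binom{6j+1}3+\frac3{x^2}\binom{6j+1}4\Big]<1.8\times10^{-4}x^2.\tag{9}
$$

Indeed, the sum divided by $x^2$ increases with $x$. At $x=1.21$ the term $j=3$ contributes less than $1.73\times10^{-4}$ to this ratio. By (8), the rest contributes less than $2\times10^{-6}$.

**Truncated matrix.** With $\gamma_2=7\gamma^2/286$, the terms $j\le2$ are

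$$
\begin{aligned}
S&=1-\gamma x^3\zeta-\gamma_2x^6\zeta^2,\\
A&=1-\tfrac x2+\gamma x^2\big(21-7x+\tfrac{x^2}2\big)\zeta+\gamma_2x^5\big(78-13x+\tfrac{x^2}2\big)\zeta^2,\\
B&=\tfrac12-\tfrac x6-\gamma x\big(35-21x+\tfrac{7x^2}2-\tfrac{x^3}6\big)\zeta-\gamma_2x^4\big(286-78x+\tfrac{13x^2}2-\tfrac{x^3}6\big)\zeta^2,\\
C&=\tfrac x2-\tfrac{x^2}8+\gamma x\big(105-105x+\tfrac{63x^2}2-\tfrac{7x^3}2+\tfrac{x^4}8\big)\zeta\\
&\qquad+\gamma_2x^4\big(2145-858x+117x^2-\tfrac{13x^3}2+\tfrac{x^4}8\big)\zeta^2 .
\end{aligned}
$$

For these polynomials define

$$
\begin{aligned}
D(\psi)&=\det(|S|^2-K^\dagger K)=|S|^4-|S|^2\big(|A|^2+4x|B|^2+|C|^2\big)+|AC-2xB^2|^2\\
&=D_0+2\sum_{m=1}^4D_m(x)\cos m\psi .
\end{aligned}
$$

Elementary trigonometry gives

$$
D(\psi)=D(0)\cos^2\tfrac\psi2+D(\pi)\sin^2\tfrac\psi2-4\sin^2\psi\,\big(D_2+2D_3\cos\psi+4D_4\cos^2\psi\big).\tag{10}
$$

For $\zeta=\pm1$ the matrix $K$ is real, so $D=\det(S-K)\det(S+K)$. Write

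- $\det(S-K)=x^2f_1$ and $\det(S+K)=f_4$ at $\zeta=1$;
- $\det(S-K)=x^2f_2$ and $\det(S+K)=f_3$ at $\zeta=-1$;
- $D_2=-\frac{119}{264}\gamma^2x^5-x^6f_5$.

Multiplying out gives Table II. Rounding and omitted higher powers change each polynomial by less than $5\times10^{-5}$ on $[0,1.21]$.

**Table II. Coefficients in ascending powers, in units of $10^{-6}$.** The last column re-expands the rounded polynomial in $y=1.21-x$.

| | Powers of $x$ | Powers of $y$ |
|---|---|---|
| $f_1$ | 11689, −20658, 15850, −7160, 2317, −661, 160, −26, 2 | 879, 2436, 2407, 1615, 520, 100, 22, 7, 2 |
| $f_2$ | 154978, −170769, 72142, −10572, −2655, 1603, −293, 32, −3 | 32896, 48202, 30899, 8369, 2142, −162, −145, −3, −3 |
| $f_3$ | 2000000, −4298655, 3343901, −1132849, 150965, 33589, −21074, 4939, −756, 86, −7 | 47824, −8294, 688162, 376854, 107656, 23901, −586, −666, −281, −1, −7 |
| $f_4$ | 2000000, 4298655, −3677235, 941422, −150965, 57470, −16102, 785, 423, −80, 5 | not needed |
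| $f_5$ | 4548, −9213, 8095, −4166, 1408, −333, 58, −7, 1 | 186, 734, 1013, 552, 383, 28, 40, −3, 1 |

For $0\le y\le1.21$, the negative high powers of $y$ in each row are dominated by the preceding positive term. The first three terms of $f_3$ have minimum above $0.0477$. For $f_4$, use $4.298-3.678x+0.75x^2>0$. Therefore

$$
f_1>0.0008,\qquad f_2>0.032,\qquad f_3>0.047,\qquad f_4>1.99,\qquad f_5>0 .
$$

It follows that $D(0)$ and $D(\pi)$ exceed $1.5\times10^{-3}x^2$, and that $D_2<0$. The same multiplication gives

$$
\begin{aligned}
D_3&=10^{-6}x^8\,(6.8-1.7x-2.2x^2+0.2x^3+0.8x^4-0.4x^5+0.1x^6-\cdots),\\
D_4&=\gamma_2^2x^{11}\,(424-143x-4x^2+9x^3-\cdots).
\end{aligned}
$$

Summing the moduli of the terms at $x=1.21$ yields $|D_3|<6\times10^{-5}x^2$ and $|D_4|<10^{-6}x^2$. Equation (10) now gives $D>10^{-3}x^2$.

**Conclusion.** If $k_1\ge k_2$ are the singular values of the truncated $K$, then $D=(|S|^2-k_1^2)(|S|^2-k_2^2)$. As $x\to0$, $k_2\to0$ and $|S|\to1$, so the second factor is positive there. Since $D$ never vanishes on the connected domain, both factors are positive everywhere. With $|S|<1.037$ we get

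$$
|S|-\|K\|\ge\frac{D}{2|S|^3}>4.4\times10^{-4}x^2 .
$$

Restoring the tail (9) leaves more than $2.6\times10^{-4}x^2$. Dividing by $|S|<1.04$ proves the Lemma. ∎

### Proof of the Theorem.

**Step 1: the centres approach the triangular lattice.** For a periodic set $\mathcal C$ of density $1/\pi$, let $\mathcal E_b(\mathcal C)$ be the average over its points $z$ of $\sum_{z'\ne z}e^{-b|z-z'|^2}$. We use the following result.

> For every $b>0$, $\mathcal E_b(\mathcal C)\ge\mathcal E_b(\Lambda)$ [10]. If equality holds for all $b$, then $\mathcal C$ is congruent to $\Lambda$ (Ref. [11], Theorem 1.2).

The Coulomb potential has the representation

$$
G(x)=\int_0^\infty\Big(\sum_{\ell\in\Gamma}e^{-b|x-\ell|^2}-\frac1{Nb}\Big)\frac{db}{2b}.\tag{11}
$$

The part $b<1$ has nonnegative Fourier coefficients, so its total contribution to $H$, self-terms included, is nonnegative. The part $b>1$ gives a constant and the positive pair potential $\frac12E_1(r^2)$, where $E_1$ is the exponential integral. Within a composite this combines with $\log r$, and $\frac12E_1(r^2)+\log r$ is bounded below.

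Thus an upper bound on $H$ bounds every $U(\xi_i)$. It also keeps different composites apart, periodic images included. Since the cell area is fixed, $\Gamma$ stays in a compact set. Minimizers therefore exist.

A triangular trial state bounds the minimum uniformly for small $d$. Hence, as $d\to0$, every limit of minimizers minimizes both $\sum_iU(\xi_i)$ and

$$
W=\frac N2R+\sum_{i<j}G(z_i-z_j).
$$

By (11), the set $\mathcal C$ of centres satisfies

$$
\frac WN-\frac{R_\Lambda}2=\int_0^\infty\big[\mathcal E_b(\mathcal C)-\mathcal E_b(\Lambda)\big]\frac{db}{4b}.
$$

The limiting centres are therefore congruent to $\Lambda$.

After a Euclidean motion, a minimizer has $\Gamma=L_t\Gamma_0$, where $\Gamma_0$ is one of the finitely many sublattices of index $N$ in $\Lambda$. Its centres are displaced from $L_t\Lambda$ by $u_i$, with $\sum_iu_i=0$. Its shapes are

$$
\xi_i=e^{i\theta_i}\big[(0,1,-1)+s_i\big],\qquad \theta_i=\arg(\xi_{i+}-\xi_{i-}).
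$$

The size $\eta=|t|+|u|+|s|$ tends to zero with $d$. By the exchange symmetry, $\theta_i$ matters only modulo $\pi$.

**Step 2: the leading energy favours parallel axes.** Put $\delta_{i\alpha}=u_i+d\xi_{i\alpha}$, and let $\langle\cdot\rangle$ denote the average with weights $q_\alpha$, taken independently for the two composites in a pair. The linear forces vanish on any Bravais lattice. Taylor expansion of (3) therefore gives

$$
H=\sum_iU(\xi_i)+\frac N2R(L_t\Lambda)+\frac12\sum_i\langle|\delta_i|^2\rangle+\frac12\mathrm{Re}\sum_i\sum_{z\in L_t\Lambda\setminus\{0\}}\sum_{k\ge2}\frac{\langle(\delta_i-\delta_{i+z})^k\rangle}{kz^k}.\tag{12}
$$

To leading order, the quadrupole moments are $Q_i=pd^2e^{2i\theta_i}$. Use (7), the vanishing of odd lattice sums, and $G_2=G_4=0$ on $\Lambda$. Then

$$
\frac HN=\min U+\frac{R_\Lambda}2+\frac{pd^2}2+\frac{d^4}N\sum_if(s_i/d^2)+\mathcal Q+O\big((\eta+d)(\eta+d^2)^2\big).\tag{13}
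$$

Here $f$ is a strictly convex quadratic polynomial, coming from $U+\frac12d^2\langle|\xi|^2\rangle$. With $\hat Q_0$ the mean of the $Q_i$,

$$
\mathcal Q=\frac{|t|^2}4-\frac12\mathrm{Re}(\bar t\hat Q_0)+\frac1N\sum_i\Big[\frac{|u_i|^2}2+\mathrm{Re}\sum_{z\in\Lambda\setminus\{0\}}\Big(-\frac{u_iu_{i+z}}{2z^2}+\frac{u_iQ_{i+z}}{z^3}+\frac{3Q_iQ_{i+z}}{4z^4}\Big)\Big].
$$

We bound this mode by mode, following the idea of Luttinger and Tisza [15]. Expand $u=\sum_\kappa\hat u_\kappa e_\kappa$ and $Q=\sum_\kappa\hat Q_\kappa e_\kappa$ in the characters of $\Lambda/\Gamma_0$. Define

$$
v_\kappa=(\hat u_\kappa,\,-\hat Q_\kappa/\sqrt2)^{\mathsf T},\qquad \tilde v_\kappa=(\hat u_{-\kappa},\,\hat Q_{-\kappa}/\sqrt2)^{\mathsf T}.
$$

Since $c_k(-\kappa)=(-1)^kc_k(\kappa)$ and $\sum_\kappa|\hat Q_\kappa|^2=p^2d^4$,

$$
\mathcal Q=-\frac{p^2d^4}4+\frac14|t-\hat Q_0|^2+\frac12\sum_{\kappa\ne0}\Big[|v_\kappa|^2+\mathrm{Re}\,\tilde v_\kappa^{\mathsf T}T(\kappa)v_\kappa\Big].\tag{14}
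$$

We have $|\tilde v_\kappa|=|v_{-\kappa}|$ and $\|T(-\kappa)\|=\|T(\kappa)\|$. By the Lemma,

$$
\mathcal Q\ge-\frac{p^2d^4}4+\frac14|t-\hat Q_0|^2+10^{-4}\sum_{\kappa\ne0}|\kappa|^4\Big(|\hat u_\kappa|^2+\frac12|\hat Q_\kappa|^2\Big).\tag{15}
$$

The minimum of $\mathcal Q$ is therefore attained exactly when $u=0$ and all the $Q_i$ equal $t$.

**Step 3: the alignment is exact.** By (13) and (15), the energy above the first three terms of (13) is at least $c\eta^2-c'd^4$, for some constants $c,c'>0$. The triangular trial state makes it $O(d^4)$. Hence $\eta=O(d^2)$ for a minimizer.

Rescale $(t,u,s)$ by $d^2$ and divide this excess energy by $d^4$. By (13), the result is smooth up to $d=0$. At $d=0$ its minimizers form one circle of parallel states, labelled by the common angle $\theta$. By (15), its Hessian transverse to this circle is positive definite. Rescaled minimizers approach the circle as $d\to0$.

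Near the circle, take $\theta$ to be the mean of the $\theta_i$. For small $d$ and fixed $\theta$, the implicit function theorem gives exactly one critical point in the remaining variables, in a fixed neighbourhood. It depends smoothly on $d$ and $\theta$.

Lattice translations permute the composites and preserve both $H$ and $\theta$. So does inversion combined with the exchange of the molecular vortices. The unique critical point is invariant under all these operations. Thus $u=0$, all composites are identical, and each is straight and symmetric. The problem reduces to $N=1$.

**Step 4: the direction of the axis.** Place the vortices at $0$ and $\pm\delta$. The pair sums $\sum_{\alpha<\alpha'}q_\alpha q_{\alpha'}(X_\alpha-X_{\alpha'})^k$ for $k=2,4,6$ are

$$
p\delta^2,\qquad (p+3p^2)\delta^4,\qquad (p+15p^2)\delta^6 .
$$

Inserting these and (7) into (3) gives

$$
\begin{aligned}
H={}&U+\frac{R_\Lambda}2+\frac{p|\delta|^2}2-\frac{p^2|\delta|^4}4+\frac14|t-p\delta^2|^2\\
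&+\gamma\,\mathrm{Re}\big[-35t^3+105p\,t^2\delta^2-21(p+3p^2)\,t\delta^4+(p+15p^2)\delta^6\big]+O(d^8).
\end{aligned}
$$

At fixed $\theta=\arg\delta$, the minimum has $|\delta|=d+O(d^3)$ and $t=p\delta^2+O(d^4)$. At $t=p\delta^2$ the bracket equals $(7p^3-6p^2+p)\delta^6$. This proves Eq. (4) and the stated energy. By the smoothness in Step 3, the remainder in (4) is $O(d^8)$ together with its first two $\theta$-derivatives.

By lattice symmetry, $e(\theta)$ is even and has period $\pi/3$. So $0$ and $\pi/6$ are exact critical points. For $p\ne p_\pm$ and small $d$, Eq. (4) shows that the only minimum, modulo $\pi/3$, is $\theta=0$ when $7p^2-6p+1<0$ and $\theta=\pi/6$ when $7p^2-6p+1>0$.

In both cases, reflection in the axis preserves $\Lambda$. Uniqueness at fixed $\theta$ then forces $te^{-2i\theta}$ to be real. The one-composite problem does not depend on $N$, which completes the proof. ∎

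### Energies of the competing patterns.

The left side of (6) equals

$$
\exp\big[c_1w-\tfrac12\wp(\kappa)w^2-\tfrac16\wp'(\kappa)w^3-\tfrac14\wp(\kappa)^2w^4+O(w^5)\big],\qquad \wp'^2=4\wp^3-840\gamma .
$$

At the midpoint of a zone edge, symmetry gives $c_1=\wp'=0$. Hence $c_3=0$ and $|c_4|=\frac18(210\gamma)^{2/3}$. The pattern $Q_i=\pm Q$ with the best phase of $Q$ is the herringbone, and (14) gives $\nu=3|c_4|$.

At a zone corner, $c_1=\wp=0$. Hence $c_2=c_4=0$ and $|c_3|^2=70\gamma/3$. Minimizing (14) over $u$ for $Q\propto e_\kappa$ gives $\nu=2|c_3|^2$. These are the values in Table I.
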